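# Approximate Weighted Interval Scheduling in Optimal Logarithmic Update Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted interval scheduling asks for a maximum-weight set of pairwise disjoint jobs. We give a deterministic fully dynamic algorithm that maintains a $(1+\varepsilon)$-approximate schedule of $n$ jobs with $\varepsilon^{-6}\,\mathrm{polylog}(1/\varepsilon)\cdot\log n$ worst-case update time and $O(\log n)$ worst-case query time. Times and weights are unrestricted. The best previous bound, due to Compton, Mitrović and Rubinfeld, was $O(\varepsilon^{-7}\log^{12}n+\varepsilon^{-6}\log^{13}n)$. Our dependence on $n$ is optimal for algorithms that access times by comparisons. We also show that an $O(\varepsilon^{-1}\log n)$ bound, which is known for unweighted jobs, would yield a nearly cubic algorithm for 4-clique detection.

Our approach extends to any number of machines. For every fixed $\varepsilon$, it gives a $(1+\varepsilon)$-approximation with logarithmic update time, where only constant factors were known.

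## 1 Introduction

In *weighted interval scheduling*, every job has a fixed starting time, ending time and weight. We must choose jobs of maximum total weight and assign them to $M$ machines so that no machine runs two jobs at once. The problem models reservations of rooms, vehicles or computing resources. Such reservations are made and cancelled over time, so one would like to revise the schedule after each change without recomputing it.

For unit weights and one machine, a $(1+\varepsilon)$-approximate schedule can be maintained in logarithmic time per change [2, 7]. With general weights, one heavy job competes with many light ones, and this competition occurs at every scale of weight. The known algorithms pay many logarithmic factors to resolve it. This raises the following question.

> *For a fixed accuracy, is the weighted problem as easy to maintain as the unweighted one?*

We show that it is.

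### 1.1 Computation Model

An *update* inserts or deletes one job. A *query* asks for the weight of the maintained schedule, or whether (and on which machine) a given job is scheduled. The schedule is stored implicitly. This is unavoidable, since inserting one heavy job can evict all other jobs. We write $n\ge 2$ for the current number of jobs.

We work on a RAM with logarithmic word size. Starting and ending times are only compared. Arithmetic on weights, including floors and integer parts of binary logarithms, takes constant time.

### 1.2 Our Results

Our main result, proved in Section 4, concerns one machine.

**Theorem 1 (Weighted dynamic, single machine).** *For every $\varepsilon\in(0,1/2]$, there is a deterministic fully dynamic algorithm for $(1+\varepsilon)$-approximate weighted interval scheduling on one machine with worst-case update time*
$$O\big(\varepsilon^{-6}\log^{15}(1/\varepsilon)\cdot\log n\big)$$
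*and worst-case query time $O(\log n)$.*

The update time is $O(\varepsilon^{-7}\log n)$, so it improves on [7] by a factor $\Omega(\log^{11}n)$ for every $\varepsilon$. In Section 5 we extend the result to several machines.

**Theorem 2 (Weighted dynamic, multiple machines).** *For every $M$ and $\varepsilon\in(0,1/2]$, there is a deterministic fully dynamic $(1+\varepsilon)$-approximation on $M$ machines with worst-case update and query time $2^{\mathrm{poly}(M/\varepsilon)}\log n$. There is also a randomized algorithm with worst-case time $2^{\mathrm{poly}(1/\varepsilon)}\log n$, independent of $M$, that is $(1+\varepsilon)$-approximate in expectation against an oblivious adversary.*

Section 6 shows how far Theorem 1 can be improved.

**Theorem 3 (Lower bounds).** *Consider a single machine.*

1. *A deterministic algorithm that accesses times by comparisons and has approximation ratio below $3/2$ needs $\Omega(\log n)$ amortized time per operation, even for unit weights.*
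2. *Suppose a $(1+\varepsilon)$-approximation takes amortized time $T(n,\varepsilon)$ per operation on at most $n$ jobs. Then a 4-clique in an $m$-vertex graph can be detected in time $O\big(m^2\cdot T(O(m^2),1/(8m))\big)$.*

Thus the complexity is $\Theta(\log n)$ for each fixed $\varepsilon<1/2$. By the second part, time $O(\varepsilon^{-1}\log n)$ would give an $m^{3+o(1)}$ algorithm for 4-clique. The combinatorial 4-clique hypothesis (see [11]) excludes combinatorial algorithms for 4-clique with time $O(m^{4-\delta})$. Under it, no combinatorial data structure achieves time $\varepsilon^{-2+\delta}n^{o(1)}$ for a constant $\delta>0$.

We do not determine the best exponent of $1/\varepsilon$ in Theorem 1. We also leave open whether the exponential factors in Theorem 2 are needed.

### 1.3 Related Work

Henzinger, Neumann and Wiese [9] gave the first dynamic $(1+\varepsilon)$-approximation for weighted intervals. Its update time is exponential in $1/\varepsilon$ and depends on the ranges of the times and weights. Compton, Mitrović and Rubinfeld [7] removed these dependencies and obtained update and query time $O(\varepsilon^{-7}\log^{12}n+\varepsilon^{-6}\log^{13}n)$. To our knowledge this is the best previous bound. For unit weights they achieved $O(\varepsilon^{-1}\log n)$, improving on Bhore, Cardinal, Iacono and Koumoutsos [2].

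For weighted jobs on $M$ machines, [7] gives two results. One has ratio tending to $(1+\varepsilon)e/(e-1)$, with update time linear in $M$ and in the ratio of the weights. The other is a randomized reduction to one machine that loses a factor of $e$.

Gawrychowski and Pokorski [8] studied exact solutions. They gave sublinear update times for unit weights and an almost linear conditional lower bound for general weights. Bhore and Chan [3] obtained constant-factor approximations for weighted fat objects in higher dimensions, with amortized update time $O(n^\delta)$.

## 2 Overview of Our Techniques

### 2.1 Partitioning Time by a Dual Solution (Sections 4.1–4.3)

We maintain a measure $\mu$ on the time axis that gives every job a mass at least equal to its weight, and whose total mass is not much more than the optimum. It defines $O(\log n)$ nested grids, whose cells at level $i$ have mass at most $2^i$. A dynamic program stores a schedule for every pair of nearby grid points. An update changes only $\mathrm{poly}(1/\varepsilon)$ entries per level.

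The dynamic program cuts the time axis at every level. Losing an $\varepsilon$ fraction per level would force us to divide $\varepsilon$ by $\log n$. We instead charge each cut to jobs in such a way that every job is charged at only $O(\log(1/\varepsilon))$ levels.

### 2.2 Few Searches per Update (Section 4.4)

We cannot afford a search among the jobs at every level. Instead, we cache short schedules that begin at designated *starting points*. Starting points of level $i$ ignore much heavier jobs, and they learn about much lighter jobs through a sample that is refreshed slowly. Refreshing a sample can change $\mu$, which in turn affects heavier scales. A redundant binary counter schedules this work so that each update performs a constant number of refreshing steps.

### 2.3 Comparison with Prior Work

The idea of building grids from a rough solution and running a dynamic program over pairs of grid points comes from [9]. So does the use of weighted points that certify the rough solution. From [7] we take the idea of growing a range around valuable jobs until it can be cut cheaply, and the dynamic program that computes the earliest finishing time for each value. Choosing a cut by averaging is in the spirit of shifting [10]. The counter is that of Clancy and Knuth [6], with increments at arbitrary digits as in Brodal [4].

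The new ingredients are the grids balanced by mass, the analysis of cuts across levels, and the maintenance of $\mu$ and the starting points with few changes in the worst case.

## 3 Problem Setup

A job is a half-open interval $J=[s_J,f_J)$ of weight $w_J>0$. Other endpoint conventions reduce to this one by symbolic tie-breaking. Ties between jobs are broken by fixed identifiers. We write $OPT_M$ for the optimum on $M$ machines and $OPT=OPT_1$. Logarithms are binary.

Let $k$ be a power of two that exceeds a large absolute constant; we choose it later. Set
$$K=k^2,\qquad B=K^4,\qquad h=\log B=8\log k .$$

**Bounded instances.** We may assume that there are at most $N$ jobs, where $N\ge k$ is a known power of two, and that all weights lie in $[B,BN^4)$.

To see this, keep for each integer $t$ an instance containing the jobs of weight in $[N^{2t},N^{2t+4})$, scaled by $B/N^{2t}$. Each job lies in two instances. Nonempty instances are created on demand and kept in a search tree. Queries use the instance for which the maximum weight lies in $[N^{2t+2},N^{2t+4})$. The jobs that it omits weigh at most $N^{2t+1}\le OPT/k$ in total.

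We keep $N=\Theta(n+k)$ by global rebuilding [12]. A fresh copy with a new value of $N$ receives every update, together with a constant number of old jobs per update. It replaces the old copy once it is complete.

**Measures and nets.** A *measure* $\nu$ is a finite sum of point masses on $\mathbb R$, and $|\nu|$ is its total mass. A finite set $Z$ containing $\pm\infty$ is a *$u$-net* for $\nu$ if

- the open interval between any two consecutive points has mass at most $u$, and
- no finite point can be removed without violating this condition.

Every interval of mass greater than $u$ meets $Z$. Moreover, every interval $I\subseteq\mathbb R$ satisfies
$$|Z\cap I|\le 2\nu(I)/u+2. \tag{1}$$
Indeed, if $z_1<z_2<\cdots$ are the points of $Z\cap I$, then $(z_1,z_3),(z_3,z_5),\dots$ are disjoint and each has mass greater than $u$.

## 4 Dynamic Weighted Interval Scheduling on a Single Machine

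This section proves Theorem 1. *Levels* are indexed by $0\le i\le H$, where $H=O(\log N)$. Everything rests on the following lemma, whose proof is deferred to Section 4.4.

**Lemma 4 (Cover and starting points).** *One can deterministically maintain a measure $\mu$, with $|\mu|\le 2^{H-1}$ and all point masses at least $B$, and finite sets $P_0,\dots,P_H$ containing $\pm\infty$, such that:*

- *(a) $\mu(J)\ge w_J$ for every job $J$;*
- *(b) $|\mu|=O(h)\cdot OPT$;*
- *(c) $|P_i\cap I|\le 6\mu(I)/2^i+4$ for every interval $I\subseteq\mathbb R$;*
- *(d) there is a measure $\mu^\circ\le\mu$ with $|\mu|-|\mu^\circ|\le|\mu|/k^3$ such that an interval $I$ meets $P_i$ whenever $\mu^\circ(I)>2^{i+1}$ and no point of $I$ has $\mu$-mass above $B2^i$.*

*An update takes $O(h^2\log N)$ worst-case time. It changes $\mu$ at $O(h)$ positions and makes $O(h^2)$ changes to the sets $P_i$.*

In Sections 4.1–4.3, "mass" always refers to $\mu$.

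### 4.1 Hierarchical Decomposition

We maintain *grids* $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_H$, where $Z_i$ is a $2^i$-net for $\mu$. Thus $Z_0$ consists of $\pm\infty$ and the support of $\mu$, and $Z_H=\{\pm\infty\}$. A *level-$i$ cell* is an interval $[z,z')$ between consecutive points of $Z_i$. By (1) and (c), it contains $O(1)$ points of $Z_{i-1}$ and $O(1)$ points of $P_i$.

Each grid is a linked list, with links between the copies of a point at adjacent levels. Each cell stores its points of $P_i$, the mass of its left endpoint, and the mass of its interior. We also keep $Z_0$ in a search tree. Hence the cells containing a given time can be found at all levels in $O(\log N)$ total time.

**Lemma 5.** *If the mass at one position $y$ changes, the grids can be repaired in $O(\log N)$ time so that $Z_i$ changes only inside the interval*
$$U_i=\{y\}\cup\{z<y:\mu([z,y))\le 4\cdot2^i\}\cup\{z>y:\mu((y,z])\le 4\cdot 2^i\}.$$

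*Proof.* The grid $Z_0$ changes only at $y$. Suppose that $Z_{i-1}$ has been repaired. Let $a$ and $b$ be the nearest points of the old $Z_i$ to the left and right of $U_{i-1}$. Both still belong to $Z_{i-1}$.

Replace $Z_i\cap(a,b)$ by $Z_{i-1}\cap(a,b)$. Now all gaps have mass at most $2^i$. Examine the finite points of $Z_i\cap[a,b]$ in turn, and delete each one that is removable. A deletion never makes another point removable, and points outside $[a,b]$ were not removable. So the result is a net.

The part of $(a,y)$ in $U_{i-1}$ has mass at most $2\cdot2^i$. The rest lies in an old gap and has mass at most $2^i$. If $a$ is deleted, its own mass is at most $2^i$. The same holds to the right of $y$, so all changes lie in $U_i$. By (1), only $O(1)$ points are examined. Hence the lists and stored masses are updated in $O(1)$ time per level. ∎

### 4.2 Solution of Nearly-Optimal Structure

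We first bound the cost of cutting the time axis at all levels.

Let $u=2^i$ and $L\ge 64$. To *slice* an open interval at level $i$ with parameter $L$, proceed as follows.

1. Cut at every position of mass greater than $2Lu$. All such positions lie in $Z_i$.
2. Tile each remaining part from the left by *windows* $(y,y']$ of mass in $(2Lu,4Lu]$, leaving a remainder of mass at most $2Lu$.
3. Cut each window at one point of $Z_i$.

The resulting open pieces have mass at most $8Lu$.

**Lemma 6 (Cheap cuts).** *Let $\mathcal F$ be a finite family of intervals and let $\rho\ge1$. At each level $i$, consider disjoint windows of mass in $(2L2^i,4L2^i]$. Suppose each level-$i$ window $W$ has a cost $\lambda_W\le\rho2^i$. Suppose also that, if $\lambda_W>0$, then every $z\in Z_i\cap W$ lies in some $F_z\in\mathcal F$ with $\lambda_W\le\mu(F_z)\le 2L2^i$. Then, summing over all levels,*
$$\sum_W\lambda_W=O\Big(\frac{\rho\log L}{L}\Big)\sum_{F\in\mathcal F}\mu(F).$$

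*Proof.* Fix a level-$i$ window $W$ with $\lambda_W>0$, and let $u=2^i$. Let $Q$ be the set of points $z\in Z_i\cap W$ with $\mu(F_z)\le u$. Let $\mathcal G$ be the set of intervals $F_z$ of mass greater than $u$. We have
$$\mu(W)\le u+\sum_{z\in Z_i\cap W}(\mu(z)+u).$$
A point of $Q$ contributes at most $2u$ to the sum. By (1), the points in any $F\in\mathcal G$ together contribute at most $5\mu(F)$. Since $\mu(W)>2Lu$, one of the following two cases holds.

*Case 1: $\sum_{F\in\mathcal G}\mu(F)\ge Lu/4$.* We pay for $\lambda_W$ by charging $4\rho\mu(F)/L$ to each $F\in\mathcal G$. Such an $F$ satisfies $u<\mu(F)\le2Lu$. It is therefore charged at $O(\log L)$ levels, and it meets at most two windows at each of them.

*Case 2: $|Q|\ge L/4$.* Note that $i+7\le H$, since $2Lu<|\mu|$. By (1), $|Z_{i+7}\cap W|\le L/16+2\le L/8$. So $|Q\setminus Z_{i+7}|\ge L/8$, and we pay for $\lambda_W$ by charging $8\mu(F_z)/L$ to $F_z$ for each $z\in Q\setminus Z_{i+7}$.

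To count these charges, fix $F$ and let $i_0$ be the least level with $2^{i_0}\ge\mu(F)$. Every charge to $F$ comes from a level $i\ge i_0$ and a point of $F\cap(Z_i\setminus Z_{i+7})$. The interval $F$ contains at most four points of $Z_{i_0}$, and each lies in $Z_i\setminus Z_{i+7}$ for at most seven values of $i$. Thus $F$ is charged at most 28 times in this case. ∎

The *$i$-value* of a job $J$ is $\lfloor w_J/2^i\rfloor$. We now show that every schedule can be brought into a hierarchical form.

**Lemma 7 (Decomposition).** *Let $S$ be a schedule on one machine. There are open intervals, called level-$i$ ranges and level-$i$ blocks, with endpoints in $Z_i$ and mass at most $8K2^i$, that have the following properties.*

1. *The only level-$H$ range is $\mathbb R$. Each level-$(i+1)$ range is split at points of $Z_i$ into level-$i$ ranges and level-$i$ blocks.*
2. *Each level-$i$ block $X=(a,b)$ has a set $S_X\subseteq S$ of jobs contained in $X$, all of positive $i$-value. If $S_X\neq\emptyset$, then some $p_X\in P_i$ satisfies $a\le p_X\le s_J$ for all $J\in S_X$.*
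3. *Define the nominal weight of a level-$i$ block $X$ as $2^i$ times the total $i$-value of $S_X$. The nominal weights of all blocks sum to at least $w(S)-O(h/k)|\mu|$.*

*Proof.* The *shadow* $\hat J$ of a job $J\in S$ consists of $J$ and all real $z<s_J$ with $\mu([z,s_J))\le4\mu(J)/k$. It is an interval, and
$$\mu(\hat J)\le(1+4/k)\mu(J)\le\tfrac43\mu(J).$$

Initially all jobs of $S$ are *active*. Let $\lambda(z)$ be the largest mass of an active job's shadow that contains $z$, or $0$ if there is none. A cut at $z$ discards every active job whose shadow contains $z$. At most one of these jobs contains $z$, and the others lie in the shadow of the rightmost one. By (a), the cut loses weight at most $2\lambda(z)$.

Call $z\in Z_i$ *$i$-soft* if $\lambda(z)\le k2^i$. Jobs never become active again, so soft points stay soft. We work from level $H$ downwards and maintain the following.

> **Invariant.** Once the level-$i$ ranges are formed, each active job's shadow lies inside one of them. Every subinterval of a level-$i$ range with mass greater than $K2^i$ contains an $i$-soft point.

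The invariant holds for $i=H$. It implies that active shadows have mass at most $K2^i$, since a heavier shadow would contain no soft point. In particular, no job is active after level $0$, because $B>K$.

Assume the invariant for level $i+1$, and let $u=2^i$.

**Slicing the ranges.** Slice each level-$(i+1)$ range at level $i$ with $L=K$. Positions of mass greater than $2Ku$ lie in no active shadow, so cutting there is free. In each window, cut at a point of $Z_i$ that minimizes $\lambda$, evaluated before the cuts of this level.

Every window contains an $(i+1)$-soft point, so this minimum is at most $2ku$. Apply Lemma 6 with $\rho=2k$ and with $\mathcal F$ the family of shadows, whose masses sum to at most $\frac43|\mu|$. The loss over all levels is $O(h/k)|\mu|$.

**Forming the blocks.** The endpoints of the resulting pieces lie in no active shadow, so they are $i$-soft. In each piece, consider all pairs $a<b$ of consecutive $i$-soft points, endpoints included, with $\mu((a,b))>Ku$. Make each such $(a,b)$ a block. Cut at $a$ and $b$, and deactivate the jobs inside the block. The remaining parts of the pieces are the level-$i$ ranges, and they satisfy the invariant.

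Consider a block $X=(a,b)$ of mass $\Lambda>Ku$. Call a job *large* if it was active when the blocks were chosen and its shadow has mass greater than $ku$ and lies in $X$. The cuts at soft points do not discard large jobs.

No grid point in $X$ is soft, so each lies in an active shadow of mass greater than $ku$. That shadow contains neither $a$ nor $b$, so it belongs to a large job. Let $g$ be the number of large jobs. Then $g\ge1$, since $X$ contains a grid point. Each large job has mass greater than $3ku/4$, so $gu=O(\Lambda/k)$.

Let $S_X$ consist of the large jobs of positive $i$-value. This block causes three kinds of loss.

- The cuts at $a$ and $b$ lose at most $4ku\le4\Lambda/k$.
- The other jobs in $X$ weigh at most $(g+1)u+4\Lambda/k$. Indeed, removing the large shadows from $X$ leaves at most $g+1$ intervals without grid points. The shadows themselves exceed their jobs by total mass at most $4\Lambda/k$.
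- Rounding the large jobs down to multiples of $u$ loses at most $gu$.

All blocks of all levels are disjoint, so these losses sum to $O(|\mu|/k)$.

**Finding the starting points.** If $a=-\infty$, take $p_X=-\infty$. Otherwise let $J$ be the first large job of $X$. Since $a\notin\hat J$,
$$\mu([a,s_J))>4\mu(J)/k>3u .$$
If $[a,s_J)$ meets $P_i$, take $p_X$ there. If it does not, reset $S_X$ to $\emptyset$, which loses at most $8Ku$.

In the latter case, (d) shows that either $\mu(a)>Bu$ or $(\mu-\mu^\circ)([a,b))>u$. Here we use that interior points of $X$ have mass at most $8Ku\le Bu$. The intervals $[a,b)$ are disjoint over all blocks. So these losses sum to at most $8K|\mu|/B+8K|\mu|/k^3=O(|\mu|/k)$. ∎

### 4.3 Efficiently Computing the Schedule

**Chains.** Fix a level $i$ and a starting point $p\in P_i$. For $1\le v\le8K$, consider the schedules whose jobs start at or after $p$ and have positive $i$-values summing to $v$. Let $e(p,v)$ be their earliest finishing time, or $\infty$ if there are none. With $e(p,0)=p$,
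$$e(p,v)=\min_{1\le x\le v}\ \min\{f_J: J\text{ has $i$-value }x,\ s_J\ge e(p,v-x)\}.$$

For each $i$ and each $x\in\{1,\dots,8K\}$, we keep the jobs of $i$-value $x$ in a search tree ordered by starting time, with the minimum ending time of each subtree. Each job lies in $O(h)$ such trees. For a given $p$, the recurrence is evaluated in $O(K^2\log N)$ time.

We call the resulting schedule for $(p,v)$ a *chain*, and $[p,e(p,v)]$ its *span*. We *store* the chain if $(p,e(p,v))$ contains at most $48K+4$ points of $P_i$. By (c), this holds whenever that open interval has mass at most $8K2^i$. With fixed tie-breaking, a chain and whether it is stored depend only on the jobs and the points of $P_i$ inside its span.

**Entries.** For all $a<b$ in $Z_i$ with $\mu((a,b))\le8K2^i$, we keep an *entry* $D_i(a,b)$, which is a schedule inside $[a,b)$. Level-$0$ entries are empty.

Define a directed acyclic graph $G_i$ on $Z_i$ with two kinds of edges:

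- each level-$i$ entry $D_i(a,b)$ is an edge from $a$ to $b$;
- each stored level-$i$ chain with span $[p,e]$ is an edge from the last grid point at or before $p$ to the first grid point at or after $e$.

The weight of an edge is the true weight of its schedule. The entry $D_{i+1}(a,b)$ is a heaviest path from $a$ to $b$ in $G_i$, stored as a list of pointers. Such a path exists, because consecutive grid points always form an entry. The algorithm's schedule is $D_H(-\infty,\infty)$.

**Lemma 8.** *Suppose (c) holds throughout. The entries can be maintained in $O(K^3\log N)$ time per change of $\mu$ at one position or of one point in a set $P_i$, and in $O(hK^3\log N)$ time per job update. Queries take $O(\log N)$ time. When (a) and (d) also hold, the schedule has weight at least $OPT-O(h/k)|\mu|$.*

*Proof.* **Approximation.** The edges of a path occupy disjoint half-open intervals, so every entry is a feasible schedule. Apply Lemma 7 to an optimal schedule.

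Let $X=(a,b)$ be a level-$i$ block with $S_X\ne\emptyset$. By (a), the total $i$-value $v$ of $S_X$ is at most $8K$. The set $S_X$ shows that $e(p_X,v)\le b$, so the chain for $(p_X,v)$ is stored. Padding it with entries between consecutive grid points gives a path from $a$ to $b$ of weight at least $2^iv$.

By induction on the level, the entry of each range weighs at least the total nominal weight of the blocks inside that range. The bound follows at level $H$.

**Updates.** Suppose a point $y$ enters or leaves $P_i$, or a job starting at $y$ is inserted or deleted. Every stored chain that changes has $y$ in its span, before and after the change. It therefore begins at one of the last $O(K)$ starting points at or before $y$. We recompute the chains of these points in $O(K^3\log N)$ time per affected level. A job affects $O(h)$ levels. For these changes, set $U_i=\{y\}$ at every level.

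If instead $\mu$ changes at $y$, repair the grids and take $U_i$ from Lemma 5.

An entry $D_i(a,b)$ depends only on data inside $[a,b]$ at levels up to $i$. Since $U_0\subseteq U_1\subseteq\cdots$, it suffices to recompute, from the bottom up, the level-$i$ entries for which $[a,b]$ meets $U_i$.

By (1), the endpoints of these entries lie among $O(K)$ consecutive points of $Z_i$. The corresponding part of $G_{i-1}$ has $O(K)$ vertices and $O(K^2)$ edges. Computing heaviest paths from every source takes $O(K^3)$ time per level.

**Queries.** The total weight is stored in the top entry. For membership queries, each level-$(i+1)$ entry stores two arrays of length $O(K)$:

- for each of its level-$(i+1)$ cells, the offset of the first level-$i$ cell inside it;
- for each of its level-$i$ cells, the path edge covering it and the cell's offset within that edge.

Building the arrays fits within the $O(K^3)$ bound. Given $J$, we find the cells containing $s_J$ and descend from the top entry in $O(1)$ time per level. If we reach a chain, we look for $J$ in it by binary search. If we reach level $0$, then $J$ is not scheduled. ∎

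### 4.4 Dynamically Maintaining the Cover – Proof of Lemma 4

A job has *class* $c$ if its weight lies in $(2^{c-1},2^c]$. The *band* of a class or level $c$ is $\lfloor c/h\rfloor$.

We build $\mu$ from *atoms*. An atom of class $c$ is a point mass $2^c$, and it is *live* from its creation until its deletion. Each position holds at most one live atom per class. So the live atoms of band $\ell$ at one position have total mass less than $B^{\ell+1}$.

Each band $\ell$ also has a measure $V_\ell$, its *view*, which approximates the atoms of bands at most $\ell-2$. Views and the live atoms of each band are kept in search trees with subtree sums.

#### Maintaining the atoms

For each class $c$, with band $\ell$, we maintain two conditions.

- **(A1)** Every class-$c$ job $J$ with $V_\ell(J)\le3\cdot2^c$ contains a live class-$c$ atom.
- **(A2)** Every live class-$c$ atom has a *witness*. This is a class-$c$ job $J$ that contains it, contains no other live class-$c$ atom, and has $V_\ell(J)\le6\cdot2^c$.

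A point lies in at most two witnesses of a class, namely those of the nearest atoms on its two sides.

Suppose a class-$c$ job starting at $y$ is inserted or deleted, or $V_\ell$ changes at $y$. We create a class-$c$ atom at $y$, unless there is one already. This restores (A1). Only witnesses containing $y$ can have become invalid. We therefore *test*, in turn, the atom at $y$ and its two neighbors in the class.

To test an atom $z$, let $a<z<b$ be its current neighbors, using $\pm\infty$ where there is none. Find the earliest-ending class-$c$ job $J$ with
$$a<s_J\le z\qquad\text{and}\qquad V_\ell([s_J,z))\le3\cdot2^c .$$
This takes one search in $V_\ell$ and one range-minimum query on the jobs of the class. By (A1), $f_J>z$.

If $J$ exists, $f_J\le b$, and $V_\ell([z,f_J))\le3\cdot2^c$, then $J$ becomes the witness of $z$. Otherwise we delete $z$. This preserves (A1): if a job of view mass at most $3\cdot2^c$ had $z$ as its only atom, the test would have succeeded.

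The repair takes $O(\log N)$ time. It makes at most four *changes*, meaning creations or deletions of atoms.

#### Scheduling the work

Work is performed in *ticks*, each belonging to a band. A job update in band $\ell$ is processed within a tick of band $\ell$. In addition, every tick of band $\ell$ changes $V_\ell$ at no more than one position, as described below, and repairs the $h$ classes of the band. Thus atoms of a band change only during its own ticks, at most $8h$ times per tick.

**Claim 9.** *With at most four ticks and $O(H)$ additional time per update, we can ensure the following. In every period, the numbers $T_\ell$ of ticks of the bands satisfy $T_\ell\le2T_{\ell+1}+2$.*

*Proof.* Keep a digit $d_\ell\ge0$ per band, initially $0$, and increment it at each tick of the band. We maintain
$$\sum_{r=i}^j(d_r-1)\le1\qquad\text{for all }i\le j .$$
A *carry* at a digit $d_r=2$ resets it to $0$ and ticks band $r+1$, if that band exists. A carry preserves the inequalities, since only sums starting at $r+1$ grow, and those were at most $0$.

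For an update in band $\ell$, first carry at $\ell$ if $d_\ell=2$. Then carry at the least $r>\ell$ with $d_r=2$, if there is one. Now $d_\ell\le1$, and every sum starting at $\ell+1$ is at most $0$. Tick band $\ell$. There are two cases.

- If $d_\ell$ becomes $1$, every sum containing $\ell$ is at most $1+0+0$.
- If $d_\ell$ becomes $2$, carry at $\ell$. The tick and the carry together increase only the sums starting at $\ell+1$, each by one.

So the inequalities are maintained, and all digits stay in $\{0,1,2\}$. In any period, $T_\ell$ exceeds twice the number of carries at $\ell$ by at most $2$. Each such carry ticks band $\ell+1$. ∎

The $j$-th tick of band $\ell$ *serves* the pair $(\ell-t,\ell)$, where $2^{t-2}$ is the largest power of two dividing $j$. Nothing is served if $t>\ell$. Each pair with $2\le t\le\ell$ is thus served once every $2^{t-1}$ ticks of band $\ell$. Its state is allocated at its first service.

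Claim 9 gives $T_{\ell-t}+2\le2^t(T_\ell+2)$. A period containing $j$ services of the pair has $T_\ell\le2^{t-1}(j+1)$, and hence $T_{\ell-t}\le4^t(j+1)$. Therefore
$$\text{during a period with $j$ services, band $\ell-t$ makes at most }8h\,4^t(j+1)\text{ changes.} \tag{2}$$

#### Maintaining the views

Fix a pair $(\ell-t,\ell)$. Let $m$ be the current live mass of band $\ell-t$, and set
$$\sigma=B^\ell K^{-t},\qquad x=1+m/\sigma .$$
Since $t\ge2$ and $B=K^4$,
$$B^{\ell-t+1}\le\sigma K^{-t}. \tag{3}$$

The services of the pair are grouped into consecutive *rounds*. The first round starts when the data structure is created, and we regard it as preceded by a round that did nothing. A round that starts with $x=x_0$ has two halves of $\lceil2x_0\rceil$ services each, so it has at most $6x_0$ services.

- **The first half scans band $\ell-t$.** A cursor $y$ starts at $-\infty$. A service finds the leftmost $y'$ such that the live atoms of the band in $(y,y']$ have mass at least $\sigma$. It places that mass at $y'$ as a *sample* in $V_\ell$ and moves the cursor to $y'$. By (3), a sample has mass less than $2\sigma$. Once no such $y'$ exists, the scan is complete and the rest of the half is idle.
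- **The second half removes the previous round's samples**, one per service.

The view $V_\ell$ is the sum of the current samples of all its pairs.

By (2) and (3), the atoms changed during a round have total mass at most $56h(4/K)^t\sigma x_0\le\sigma x_0/10$. Hence $x$ stays within $x_0/10$ of $x_0$, and the scan creates at most $1.1x_0-1$ samples. The previous round created at most $1.1x_0/0.9<2x_0$ samples. So both halves are long enough.

At any time, the samples of the pair come from the current and the previous round. They include all samples of at least one complete scan.

#### Defining the measure

For a band $\ell'$ of live mass $m$, let
$$q=\lfloor m/(k^3B^{\ell'+1})\rfloor .$$
An atom of the band is *recent* if its creation or deletion is among the band's last $q$ changes. Let $\mu$ consist of the atoms that are live or recent. Let $\mu^\circ$ consist of those that are live and not recent. Summing over the bands gives $|\mu|-|\mu^\circ|\le|\mu|/k^3$.

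Each change alters $q$ by at most one. Using a log of each band's changes, we can therefore maintain $\mu$ with $O(1)$ modifications per change. Distinct live atoms have distinct witnesses, so there are at most $N$ of them after an update. Hence $|\mu|=N^{O(1)}$, and $H=O(\log N)$ levels suffice.

Write $\mu^\circ_{\le\ell-2}$ for the part of $\mu^\circ$ in bands at most $\ell-2$.

**Claim 10.** *For every band $\ell$ and interval $I$,*
$$\mu^\circ_{\le\ell-2}(I)-B^\ell\ \le\ V_\ell(I)\ \le\ 2\mu(I)+B^\ell .$$

*Proof.* Fix a pair $(\ell-t,\ell)$, and let $\mu'$ and $\mu''$ be the parts of $\mu$ and $\mu^\circ$ in band $\ell-t$. Consider the period from the start of the previous round until now. With $x$ at its current value, the period contains at most $6x/0.9+6x/0.81\le15x$ services. By (2) and (3), the number of changes in it is at most
$$128h\,4^t(1+m/\sigma)\le128h\,4^t+128h(4/K)^t\,\frac{m}{B^{\ell-t+1}}\le129h\,4^t+q .$$
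Apart from the last $q$, these changes involve atoms of total mass at most $129h(4/K)^t\sigma\le\sigma$.

For the upper bound, consider the samples of one round that lie in $I$. They summarize disjoint intervals, and all but the first of these intervals lie in $I$. Each atom they count was live during the period. It therefore belongs to $\mu'$, apart from the exceptional mass $\sigma$. So these samples have mass at most $\mu'(I)+3\sigma$, and two rounds contribute at most $2\mu'(I)+6\sigma$.

For the lower bound, take a complete scan. All atoms of $\mu''$, except for mass $\sigma$, were live throughout the period. Each such atom in $I$ is counted by a sample in $I$, with one possible exception. The exception consists of the atoms in the single scanned interval, or unscanned tail, that extends beyond the right end of $I$. These have mass less than $2\sigma$. So the scan contributes at least $\mu''(I)-3\sigma$.

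Summing over $t$ proves the claim, because $6B^\ell\sum_{t\ge2}K^{-t}\le B^\ell$. ∎

#### Verifying the properties

**Property (a).** Let $J$ have class $c$ and band $\ell$. If $J$ contains a live class-$c$ atom, then $\mu(J)\ge2^c$. Otherwise (A1) and Claim 10 give $3\cdot2^c<2\mu(J)+B^\ell$. Since $B^\ell\le2^c$, again $\mu(J)\ge2^c\ge w_J$.

**Property (b).** Restrict attention to the classes in one residue modulo $2h$. Two distinct such classes have bands that differ by at least two. Process the witnesses of their atoms in decreasing order of class, and select each witness that is disjoint from all those selected so far.

Charge each atom of $\mu^\circ$ in these classes to a selected job $J$ that meets its witness and has at least its class. Let $J$ have class $c$ and band $\ell$. The atoms charged to $J$ are of three kinds.

- The atom witnessed by $J$ has mass $2^c$.
- Atoms of smaller classes inside $J$ have total mass at most $V_\ell(J)+B^\ell\le7\cdot2^c$, by Claim 10 and (A2).
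- Any other atom lies outside $J$, so its witness contains $s_J$ or $f_J$. There are at most four such atoms per class, with total mass at most $8\cdot2^c$.

So $J$ is charged at most $16\cdot2^c\le32w_J$. The selected jobs form a schedule. Summing over the $2h$ residues gives $|\mu^\circ|\le64h\cdot OPT$, and (b) follows.

**Properties (c) and (d).** For a level $i$ in band $\ell$, let $\nu_i$ be $V_\ell$ plus the live atoms of bands $\ell-1$, $\ell$ and $\ell+1$. We maintain $P_i$ as a $2^i$-net for $\nu_i$. When $\nu_i$ changes at $y$, we add $y$ to $P_i$. We then examine $y$ and its two neighbors in turn, and delete each one that is removable. No other point can have become removable.

By Claim 10, $\nu_i(I)\le3\mu(I)+2^i$, so (1) gives (c). If no point of $I$ has $\mu$-mass above $B2^i$, then all atoms of $\mu$ in $I$ have band at most $\ell+1$. Claim 10 then gives $\nu_i(I)\ge\mu^\circ(I)-2^i$, which proves (d).

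**Running time.** An update performs at most four ticks, and hence $O(h)$ changes to atoms and views. Each affects $O(h)$ of the nets $P_i$. Repairing one net takes $O(\log N)$ time and changes $O(1)$ points. This completes the proof of Lemma 4. ∎

### 4.5 Combining All Ingredients – Proof of Theorem 1

On an update, we first run the algorithm of Lemma 4 and record the differences between the old and new $\mu$ and $P_i$. We pass these to the structure of Lemma 8 in the following order:

1. increases of $\mu$;
2. deletions from the sets $P_i$;
3. the job update;
4. insertions into the sets $P_i$;
5. decreases of $\mu$.

At every moment, the starting points are a subset of the old ones and the measure dominates the old measure, or the same holds for the new ones. So (c) holds throughout, and the total mass stays at most $2^H$. The update takes $O(h^2K^3\log N)$ time.

By Lemma 8, property (b) and the reduction in Section 3, the schedule has weight at least $(1-O(h^2/k))\,OPT$. Choosing $k=\Theta(\varepsilon^{-1}\log^2(1/\varepsilon))$ with a large enough constant gives a $(1+\varepsilon)$-approximation. Since $N=\Theta(n+k)$, the update time is
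$$O(k^6\log^2k\cdot\log N)=O\big(\varepsilon^{-6}\log^{15}(1/\varepsilon)\cdot\log n\big).$$

Queries take $O(\log N)$ time, which is $O(\log n)$ when $n\ge k$. While $n<k$, we also recompute an optimal schedule after each update by the classical $O(n\log n)$ dynamic program, and answer queries from it. ∎

## 5 Scheduling on Multiple Machines

We now prove Theorem 2. The measure, the starting points and the grids are unchanged. We choose $k=\mathrm{poly}(M/\varepsilon)$ so that $M^2h^2/k$ is a small constant times $\varepsilon$, and set $L=kK$. The new difficulty is that different machines must not use the same job.

### 5.1 Replacing Chains by Candidates

Let $R=9KM$. A level-$i$ *candidate* from $p\in P_i$ is a nonempty sequence of jobs whose $i$-values are positive and sum to at most $8K$. Each job must be among the $R$ earliest-ending jobs of its $i$-value that start at or after the end of its predecessor. For the first job, $p$ takes the place of that end.

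There are $2^{\mathrm{poly}(k)}$ candidates from each point. We define their spans, store them and update them exactly as we did for chains.

A level-$i$ *booking* consists of a stored level-$i$ candidate, a machine, and points $a<b$ of $Z_i$ such that $[a,b]$ contains the span and $\mu((a,b))\le8K2^i$. The booking occupies its machine during $[a,b)$. Its *nominal weight* is $2^i$ times its total $i$-value. A *plan* is a set of bookings in which no job appears twice and no machine is occupied twice at the same time.

**Lemma 11.** *Some plan has nominal weight at least $OPT_M-O(Mh/k)|\mu|$. Moreover, each of its bookings has nominal weight at most the mass of its interval $(a,b)$.*

*Proof.* Apply Lemma 7 to each machine of an optimal schedule, and keep only the jobs in the sets $S_X$. Process the blocks one at a time, and the jobs of a level-$i$ block $(a,b)$ from left to right.

Suppose a job $J$ is not among the $R$ earliest-ending choices for its position in a candidate from $p_X$. Then all $R$ choices lie in $[a,b)$ and end no later than $J$. By (a), each machine uses at most $8K+1$ jobs of weight at least $2^i$ inside $[a,b)$. Hence one of the $R$ choices is currently unused, and we substitute it for $J$.

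Substitutions preserve feasibility and $i$-values. In the end, each nonempty $S_X$ is a candidate, which is stored by (c). Together with its block and machine, it forms a booking. The original jobs lay inside $(a,b)$, so the bound on its nominal weight follows from (a). ∎

### 5.2 The Deterministic Algorithm

A level-$i$ entry is now indexed by three objects:

- points $a<b$ of $Z_i$ with $\mu((a,b))\le8L2^i$;
- a set $\Gamma$ of *free* pairs, each consisting of a machine and a level-$i$ cell in $[a,b)$;
- a set $\Phi$ of at most $9LM$ *forbidden* jobs.

The forbidden jobs are drawn from the *relevant* jobs. These are the jobs of weight at least $2^i$ that occur in a stored candidate of level below $i$ with span in $[a,b]$. Only the $O(h)$ levels just below $i$ have candidates with such jobs. Hence there are $2^{\mathrm{poly}(k)}$ relevant jobs, and $2^{\mathrm{poly}(k)}$ entries for each pair $a,b$.

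An entry holds a plan inside $[a,b)$ whose bookings have level below $i$, occupy only free pairs, and avoid $\Phi$. Level-$0$ entries are empty.

To compute a level-$(i+1)$ entry, we try every plan $\Pi$ of level-$i$ bookings inside $[a,b)$ that respects $\Gamma$ and $\Phi$. For each $\Pi$, we try every way of splitting $(a,b)$ at points of $Z_i$ into pieces of mass at most $8L2^i$. Each piece inherits the pairs that $\Pi$ leaves free. It forbids those jobs of $\Phi$ and $\Pi$ that are relevant to it, and we skip combinations in which a piece has more than $9LM$ such jobs. We keep the heaviest union of $\Pi$ with the pieces' entries.

All jobs of $\Phi$ and $\Pi$ weigh at least $2^i$. So any of them that a piece could reuse is relevant to that piece and is forbidden there. The union is therefore a plan.

At most one booking of $\Pi$ begins at each grid point on each machine. Thus an entry is computed in $2^{\mathrm{poly}(k)}$ time. Entries again depend only on data inside $[a,b]$, so the update procedure of Section 4 applies and takes $2^{\mathrm{poly}(k)}\log N$ time. The schedule is the level-$H$ entry with all machines free and no forbidden jobs. Queries descend from it.

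**Approximation.** Take the plan of Lemma 11 and work downwards from the range $\mathbb R$ at level $H$. In each level-$(i+1)$ range, let $\Pi$ consist of the surviving level-$i$ bookings inside it. Then slice the range at level $i$ with parameter $L$. The pieces are the level-$i$ ranges.

A cut at $z$ discards the bookings of level below $i$ whose open intervals contain $z$. There are at most $M$ of them. Let $\lambda(z)\le4K2^i$ be the largest mass of their intervals. Positions of mass greater than $2L2^i$ have $\lambda=0$. In each window, we choose a cut that minimizes $\lambda$.

The intervals of all bookings have total mass at most $M|\mu|$. By Lemma 6 with $\rho=4K$, the discarded nominal weight is $O(M^2h/k)|\mu|$.

The jobs forbidden to a piece all belong to the plan, weigh at least $2^i$, and lie in the piece together with its left endpoint. By (a), there are at most $(8L+1)M\le9LM$ of them. So the dynamic program considers all these choices. By (b), its schedule has weight at least $(1-O(M^2h^2/k))\,OPT_M$. This proves the first part of Theorem 2.

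### 5.3 Removing the Dependence on $M$

We assign jobs at random, as in [7], but to groups of machines. The analysis uses the standard technique of sampling and then discarding conflicts (see [5]).

Let $M_0=\lceil\varepsilon^{-3}\rceil$. If $M\le M_0/\varepsilon$, we use the deterministic algorithm. Otherwise we form $g=\lfloor M/M_0\rfloor\ge(1-\varepsilon)M/M_0$ groups of $M_0$ machines. Each job is sent to an independent uniformly random group. Each nonempty group runs the deterministic algorithm, so an operation takes $2^{\mathrm{poly}(1/\varepsilon)}\log n$ time.

For the analysis, fix an optimal schedule and mark each of its jobs independently with probability $1-2\varepsilon$. Keep a marked job $J$ if fewer than $M_0$ other marked jobs of its group contain $s_J$. Among the kept jobs of a group that contain a given time, the last one to start has its starting time in all the others. So at most $M_0$ kept jobs of a group overlap at any time, and they fit on its machines.

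For a fixed $J$, the number of competing jobs is a sum of independent indicators with mean at most $(1-2\varepsilon)M/g\le(1-\varepsilon)M_0$. By Chebyshev's inequality, it reaches $M_0$ with probability at most $1/(\varepsilon^2M_0)\le\varepsilon$. Hence every job is kept with probability at least $1-3\varepsilon$. Rescaling $\varepsilon$ completes the proof of Theorem 2. ∎

## 6 Lower Bounds – Proof of Theorem 3

**Dependence on $n$.** Insert the unit-weight jobs $[-n-1+j,\ j)$ for $1\le j\le n$. They overlap pairwise. For $1\le i,j\le n$, let the *experiment* $(i,j)$ insert the unit-weight jobs $[-n-1,\ -n-1+i)$ and $[j,\ n+1)$, and then query the total weight.

The optimum is $3$ if $i\le j$, and it is $2$ otherwise. An algorithm with ratio below $3/2$ therefore reports $3$ exactly when $i\le j$.

Only two times vary between experiments. One depends on $i$, the other on $j$, and their relative order is fixed. So the experiments that produce a given sequence of comparison outcomes form a product set. If $(i,i)$ and $(j,j)$ with $i<j$ produced the same outcomes, then so would $(j,i)$, whose answer is different.

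Hence some experiment needs at least $\log_3n$ comparisons. Deleting its two jobs and repeating the argument $n$ times gives the amortized bound.

**Dependence on $\varepsilon$.** We adapt the reduction from 4-clique to dynamic reachability [1, 11]. Paths are encoded by jobs, an idea also used for exact scheduling in [8].

Let the graph have vertices $0,\dots,m-1$. For $1\le r\le6$, represent the copy $v_r$ of vertex $v$ in layer $r$ by the time $rm+v$. Place a source at time $0$ and a sink at time $7m$. An arc between two of these points is a job with those endpoints, whose weight equals its length.

A schedule has weight $7m$ exactly when it forms a path from the source to the sink. Every other schedule has weight at most $7m-1$. A $(1+\varepsilon)$-approximation with $\varepsilon=1/(8m)$ distinguishes the two cases.

For each edge $\{u,v\}$, taken in both orientations, insert the arcs $u_1v_2$, $u_3v_4$ and $u_5v_6$. Then do the following for each vertex $d$.

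1. Insert the arcs $v_2v_3$ and $v_4v_5$ for every neighbor $v$ of $d$.
2. For each neighbor $a$ of $d$, insert arcs from the source to $a_1$ and from $a_6$ to the sink. Query the weight, and delete these two arcs.
3. Delete the arcs of step 1.

A query finds a path exactly when $a$ lies in a triangle among the neighbors of $d$. Thus some query succeeds if and only if the graph has a 4-clique. The reduction uses $O(m^2)$ jobs and $O(m^2)$ operations. ∎

## References

[1] A. Abboud and V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. *FOCS*, 2014.

[2] S. Bhore, J. Cardinal, J. Iacono and G. Koumoutsos. Dynamic geometric independent set. arXiv:2007.08643, 2020.

[3] S. Bhore and T. M. Chan. Fast static and dynamic approximation algorithms for geometric optimization problems: piercing, independent set, vertex cover, and matching. arXiv:2407.20659, 2024.

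[4] G. S. Brodal. Worst-case efficient priority queues. *SODA*, 1996.

[5] G. Călinescu, A. Chakrabarti, H. Karloff and Y. Rabani. An improved approximation algorithm for resource allocation. *ACM Transactions on Algorithms*, 2011.

[6] M. J. Clancy and D. E. Knuth. A programming and problem-solving seminar. Technical report, Stanford University, 1977.

[7] S. Compton, S. Mitrović and R. Rubinfeld. New partitioning techniques and faster algorithms for approximate interval scheduling. *ICALP*, 2023; *Algorithmica*, 2024. arXiv:2012.15002.

[8] P. Gawrychowski and K. Pokorski. Sublinear dynamic interval scheduling (on one or multiple machines). *ICALP*, 2022. arXiv:2203.14310.

[9] M. Henzinger, S. Neumann and A. Wiese. Dynamic approximate maximum independent set of intervals, hypercubes and hyperrectangles. *SoCG*, 2020. arXiv:2003.02605.

[10] D. S. Hochbaum and W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM*, 1985.

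[11] C. Jin and Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. *STOC*, 2022. arXiv:2202.11250.

[12] M. H. Overmars. *The Design of Dynamic Data Structures*. Springer, 1983.
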